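\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}

\begin{document}

\title[Everywhere isomorphic suborders]{A short proof of Ervin's theorem on everywhere isomorphic suborders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ervin's theorem that a set of reals and its complement cannot be order-isomorphic in every open interval. The proof applies the intermediate value theorem once, on the overlap of the intervals $[0,2]$ and $[1,3]$, and needs no analysis of orbits. We also give a short construction for his companion theorem, that the irrationals do split into two sets that are isomorphic in every open interval.
\end{abstract}

\maketitle

\section{Introduction}

Following Ervin \cite{Ervin}, call two disjoint sets $A, B \subseteq \mathbb{R}$ \emph{everywhere isomorphic} if $A \cap I$ and $B \cap I$ have the same order type for each open interval $I$, bounded or not. Two disjoint countable dense sets are an example, by Cantor's characterization of the order type of $\mathbb{Q}$. The main theorem of \cite{Ervin} says that such a pair never covers the line.

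\begin{thm}[Ervin]\label{thm1}
For every partition $\mathbb{R} = A \cup B$, the orders $A \cap I$ and $B \cap I$ are non-isomorphic for some open interval $I$.
\end{thm}

The only earlier proof we know is the one in \cite[Section 2]{Ervin}. It begins by extending each isomorphism $A \cap I \to B \cap I$ to an automorphism of $I$ that exchanges the two pieces. It ends by using the intermediate value theorem to make one such map $f$ agree at a point with an even power of another such map $g$, which is impossible. Both of these ideas are Ervin's, and we keep them.

Most of his proof lies between these two steps. He shows that the orbits of the maps run to both ends of their domains. He then uses an orbit of $f$ to choose the domain of $g$ inside the domain of $f$, compares the orbits of $f$ and $g$ to define a third interval $J$, and shows that $g^N[J]$ lies inside $f[J]$ for large $N$. Our observation is that all of this can be omitted if the two domains \emph{overlap} instead of being nested. Each end of the overlap is then fixed by one map and moved by the other, and this alone gives the two inequalities needed for the intermediate value theorem. The domains can be specified in advance, and the even power can always be the square.

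The second theorem of \cite{Ervin} shows that the obstruction disappears when the rationals are removed.

\begin{thm}[Ervin]\label{thm2}
The set $\mathbb{R} \setminus \mathbb{Q}$ is the union of two disjoint, everywhere isomorphic sets.
\end{thm}

Ervin's construction uses tail-equivalence on the lexicographic power $\mathbb{Z}^{\omega}$ and a refinement of Lindenbaum's Schroeder--Bernstein theorem for linear orders. We keep his idea of choosing orbit representatives and dividing each orbit by parity, but apply it to the maps $x \mapsto 2^n x + q$ with $q$ rational. The required isomorphisms can then be written down as piecewise linear maps, of the kind familiar from Thompson's groups \cite{CFP}. Sets invariant under a countable group of affine maps were used earlier by Menu \cite{Menu} for a related problem, that of splitting $\mathbb{R}$ into two homeomorphic, topologically homogeneous parts.

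All intervals below have more than one point. \emph{Increasing} means strictly order-preserving, $\cong$ denotes order-isomorphism, and $g^2$ denotes $g \circ g$.

\section{Proof of Theorem 1}

Assume that $A \cap I \cong B \cap I$ for every open interval $I$. An open interval that missed one piece would miss both, so $A$ and $B$ are dense.

Call an increasing bijection of $[a,b]$ onto itself a \emph{swap} if it exchanges $A \cap (a,b)$ and $B \cap (a,b)$. A swap is continuous, it fixes $a$ and $b$ and no other point, and its inverse is a swap. Every $[a,b]$ has a swap. Indeed, by density an isomorphism $A \cap (a,b) \to B \cap (a,b)$ extends to an increasing bijection of $[a,b]$ (this standard fact is verified below), and by taking complements in $(a,b)$ we see that the extension maps $B \cap (a,b)$ onto $A \cap (a,b)$.

Take a swap $f$ of $[0,2]$ and a swap $g$ of $[1,3]$. After inverting either map if necessary, we have $f(1) > 1$ and $g(2) > 2$. Then
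\[
g^2(1) = 1 < f(1) \qquad \text{and} \qquad g^2(2) > 2 = f(2).
\]
By the intermediate value theorem, $g^2(z) = f(z)$ for some $z \in (1,2)$. But $g^2(z)$ lies in the same piece as $z$, and $f(z)$ lies in the other. This is a contradiction. \qed

\bigskip

Here is the verification of the extension fact. Let $\varphi: D \to E$ be an isomorphism between dense subsets of $(a,b)$. For $x \in [a,b]$ put
\[
F(x) = \sup \{\varphi(d) : d \in D,\ d < x\},
\]
where $\sup \emptyset = a$. Let $d \in D$. If $d < x$, there is $d' \in D$ with $d < d' < x$, so $\varphi(d) < \varphi(d') \leq F(x)$. If $d \geq x$, then $\varphi(d) \geq F(x)$. Thus $\varphi$ maps the points of $D$ below $x$ onto the points of $E$ below $F(x)$. Every point of $[a,b]$ is the supremum of the points of $D$ below it, and also of the points of $E$ below it. Hence $F$ is increasing and extends $\varphi$, and the map defined in the same way from $\varphi^{-1}$ is its inverse.

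Once density was known, the proof used only two intervals, and any points $a<b<c<d$ could have played the roles of $0,1,2,3$. So it shows more: \emph{if $\mathbb{R} = A \cup B$ is a partition into dense sets and $a<b<c<d$, then $A \cap I \not\cong B \cap I$ for at least one of the intervals $I = (a,c)$ and $I = (b,d)$.}

Ervin remarks that Theorem \ref{thm1} holds for every dense complete linear order with more than one point, distinguishing two cases according to whether the order contains a copy of $\omega_1$ or its reverse. Our argument uses no sequences, so it covers both cases at once. Choose any $a<b<c<d$ and obtain $f$ and $g$ as before. The interval $[b,c]$ is connected in the order topology, so it is not covered by its disjoint, nonempty, relatively open subsets $\{x : g^2(x) < f(x)\}$ and $\{x : g^2(x) > f(x)\}$. Any remaining point serves as $z$.

\section{Proof of Theorem 2}

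The maps $x \mapsto 2^n x + q$, with $n \in \mathbb{Z}$ and $q \in \mathbb{Q}$, form a group $G$ acting on the irrationals. Choose a representative from each orbit. Every irrational can then be written as $2^n t + q$ with $t$ a representative. This expression is unique, because $(2^n - 2^m)t$ is rational only when $n = m$. Put $2^n t + q$ in $A$ if $n$ is even and in $B$ if $n$ is odd. An element of $G$ with slope $2^k$ exchanges $A$ and $B$ if $k$ is odd, and preserves each of them if $k$ is even.

Let $I$ be any open interval. Choose rationals
\[
\cdots < p_{-1} < p_0 < p_1 < \cdots
\]
such that $I = \bigcup_{i \in \mathbb{Z}} [p_i, p_{i+1}]$. On each $[p_i, p_{i+1}]$, let $h$ map the first third onto the first two thirds with slope $2$, and the last two thirds onto the last third with slope $1/2$. This defines an increasing bijection $h: I \to I$. All of the division points are rational, so each linear piece of $h$ is the restriction of an element of $G$ that exchanges $A$ and $B$. Therefore $h[A \cap I] = B \cap I$. \qed

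\bigskip

The sets built in \cite{Ervin} are also \emph{homogeneous}, meaning that $A \cong A \cap I$ and $B \cong B \cap I$ for every open interval $I$. The same is true of ours. Given $I$ and the points $p_i$ as above, choose for each $i$ an integer $k \geq 1$ with $4^{-k} < p_{i+1} - p_i < 4^k$. The equation
\[
4^k u + 4^{-k}(1-u) = p_{i+1} - p_i
\]
has a rational solution $u \in (0,1)$. Map $[i,i+1]$ onto $[p_i,p_{i+1}]$ with slope $4^k$ on $[i,i+u]$ and slope $4^{-k}$ on $[i+u,i+1]$. Together these maps form an increasing bijection $\mathbb{R} \to I$ whose linear pieces come from elements of $G$ preserving $A$ and $B$. It therefore takes $A$ onto $A \cap I$ and $B$ onto $B \cap I$.

\end{document}
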